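\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\bf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\op}{\overline{p}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\LARGE\sf A short proof of pathwise uniqueness\\[2mm]
for squared Bessel and CIR processes\\[2mm]
that are skew reflected on a curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\noindent{\bf Abstract:} Fix $\sigma,\delta>0$, $b\ge0$, $p\in(0,1)$, and a
continuous curve $\lambda^2\ge 0$ of locally bounded variation. We give a short
proof of Trutnau's analytic criterion for the pathwise uniqueness of
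$$
dR_t=\sigma\sqrt{|R_t|}\,dW_t+\frac{\sigma^2}{4}(\delta-bR_t)\,dt
+(2p-1)\,d\ell^0_t(R-\lambda^2).
$$
The hypothesis of the criterion forces a one-sided bound on the measure
$d\lambda^2$. Under this bound, uniqueness follows from Tanaka's formula and one
elementary inequality. The same proof covers curves to which the criterion does
not apply.

\section{Introduction}
This note is concerned with the main theorem of Trutnau
\cite[Theorem 2.12]{Tr}. It is a criterion for pathwise uniqueness of squared
Bessel and Cox-Ingersoll-Ross (CIR) processes with a skew reflection on a
deterministic curve. Weak solutions were constructed in \cite{TrEx}. For skew
reflection at fixed levels see Harrison and Shepp \cite{hs} and Le Gall
\cite{LG2}, and for later work allowing degenerate coefficients see \cite{bbo},
\cite{mot}. Uniformly elliptic equations with local times on $C^1$ curves are
treated in \cite{em}, and further time dependent equations in \cite{wil}. We
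know of no proof of the criterion other than the original one.

\subsection{Motivation}
The proof in \cite{Tr} takes several steps. The supremum and the infimum of two
solutions are shown to be solutions, by the local time formulas of Weinryb
\cite{wein} and of Ouknine and Rutkowski \cite{or}. Negative values of the
solutions are dealt with separately. Two time dependent It\^o-Tanaka formulas
are derived from further results of \cite{or}, and a Gronwall inequality for
measures concludes. Our aim is a proof of the full theorem that needs none of
these steps.

\subsection{The SDE and the criterion}
Throughout, $\sigma,\delta>0$, $b\ge0$, $p\in(0,1)$, and
$\lambda^2:\R^+\to\R^+$ is a continuous function of locally bounded variation,
with square root $\lambda\ge0$. The equation is
\begin{equation}\label{sde}
R_t=R_0+\int_0^t\sigma\sqrt{|R_s|}\,dW_s
+\int_0^t\frac{\sigma^2}{4}(\delta-bR_s)\,ds+(2p-1)\ell^0_t(R-\lambda^2),
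\end{equation}
where $\ell^0$ denotes symmetric semimartingale local time. Nothing is assumed
about the sign or the integrability of $R_0$. With $\sgn(0):=0$, put
$$
\op:=\sgn(2p-1),\qquad
L:=\frac{\sigma^2}{2}|x|\partial_{xx}+\frac{\sigma^2}{4}(\delta-bx)\partial_x .
$$
The criterion asks for a strictly increasing $f$ such that
$F=f(x-\lambda^2(t))-f(0)$ or $F=f(x)-f(\lambda^2(t))$ solves
$(\partial_t+L)F=F\mu(dt)+\op\,\nu(dt)$ with $\nu\ge0$. The precise statement
is Theorem \ref{main}.

\subsection{Uniqueness results}
The function
$$
A(t):=\int_0^t\frac{\sigma^2}{4}\big(\delta-b\lambda^2(s)\big)\,ds-\lambda^2(t)
$$
compares the CIR drift on the curve with the motion of the curve. In Theorem
\ref{bound} we prove pathwise uniqueness whenever, as measures on $\R^+$,
\begin{equation}\label{cond}
-\op\,dA(t)\le\psi(t)\lambda^2(t)\,dt
\quad\mbox{for some }\ 0\le\psi\in L^2_{loc}(\R^+).
\end{equation}
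In section \ref{three} we evaluate the equation for $F$ at $x=\lambda^2(t)$.
This gives (\ref{cond}) with a continuous $\psi$, and so proves the criterion.
Since $\psi$ may be unbounded in (\ref{cond}), we also obtain new cases of
uniqueness (Corollary \ref{expl} and Remark \ref{last}).

\subsubsection{The method of proof and its sources}
We remove the local time from (\ref{sde}) by the piecewise linear map of
\cite{hs}, and consider the difference $Z$ of two transformed solutions. It has
no local time at zero. This follows from Le Gall's argument \cite{LG1} and a
special case of Ouknine's comparison theorem for local times \cite{ouk} (see
also \cite{bbo}), and we include the few lines needed for both. Menoukeu-Pamen,
Ouknine and Tangpi \cite[section 2.1]{mot} combine these tools in the same way
for equations with fixed levels, and theirs is the closest argument we know.

In \cite{mot} the process $Z$ is a local martingale, which ends the proof. Here
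$Z$ has a drift, which need not be small with $Z$ when the curve separates the
two solutions. The new point is Lemma \ref{key}: under (\ref{cond}), it bounds
this drift by $Z$ and the diffusion coefficient of $Z$. The usual exponential
weight from Girsanov's theorem then cancels the drift, and no change of measure
is needed. The function $f$ never enters the stochastic calculus.

\section{Pathwise uniqueness under a one-sided bound on the curve}\label{two}
We write $\R^+=[0,\infty)$, and $\I_B$ for the indicator of $B$. For a
continuous semimartingale $Y$, the symmetric and the right local time at zero
are the nondecreasing processes given by Tanaka's formulas
\begin{equation}\label{tanaka}
d|Y|=\sgn(Y)\,dY+d\ell^0(Y),\qquad
dY^+=\I_{\{Y>0\}}dY+\tfrac12\,d\ell^{0+}(Y).
\end{equation}
They grow only on $\{Y=0\}$. The family $\ell^{a+}(Y):=\ell^{0+}(Y-a)$ has a
version that is right-continuous in $a$, and for Borel $h\ge0$
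\begin{equation}\label{occ}
\int_0^th(Y_s)\,d\langle Y\rangle_s=\int_\R h(a)\ell^{a+}_t(Y)\,da .
\end{equation}
These facts from \cite[Chapter VI, \S1]{RY} are all that we use about local
times.

A {\it solution} is a continuous semimartingale $R$ satisfying (\ref{sde}), on
a filtered probability space on which $W$ is a Brownian motion.
{\it Pathwise uniqueness} means that two solutions $R^{(1)},R^{(2)}$ on the same
space, with the same $W$ and $R^{(1)}_0=R^{(2)}_0$ a.s., are indistinguishable.
We fix two such solutions, abbreviate $\beta:=2p-1\in(-1,1)$ and
$k:=\sigma^2b/4\ge 0$, and set
$$
X^{(i)}:=R^{(i)}-\lambda^2,\qquad q^{(i)}:=1-\beta\sgn(X^{(i)})>0,
$$
$$
Z:=q^{(1)}X^{(1)}-q^{(2)}X^{(2)},\qquad
U:=q^{(1)}\sqrt{|R^{(1)}|}-q^{(2)}\sqrt{|R^{(2)}|}.
$$

\begin{lem}\label{diff}
$Z$ has the same sign as $R^{(1)}-R^{(2)}$, and
\begin{equation}\label{dZ}
dZ^+=\I_{\{Z>0\}}\left\{\sigma U\,dW-kZ\,dt+(q^{(1)}-q^{(2)})\,dA\right\}.
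\end{equation}
\end{lem}
\begin{proof}
Omitting the index $i$, equation (\ref{sde}) reads
$$
dX=\sigma\sqrt{|R|}\,dW-kX\,dt+dA+\beta\,d\ell^0(X).
$$
Since $qX=X-\beta|X|$, and $q=1$ on $\{X=0\}$, (\ref{tanaka}) gives
$$
d(qX)=q\,dX-\beta\,d\ell^0(X)=q\left\{\sigma\sqrt{|R|}\,dW-kX\,dt+dA\right\}.
$$
Hence the expression in braces in (\ref{dZ}) is $dZ$, and (\ref{dZ}) amounts to
$\ell^{0+}(Z)\equiv0$.

Let $D:=R^{(1)}-R^{(2)}=X^{(1)}-X^{(2)}$. As
$d\langle D\rangle\le\sigma^2|D|\,dt$, (\ref{occ}) yields
$\int_0^\infty a^{-1}\ell^{a+}_t(D)\,da\le\sigma^2t$. By right-continuity in
$a$, $\ell^{0+}(D)\equiv0$. Next,
$$
|Z-D|=|\beta|\,\big||X^{(1)}|-|X^{(2)}|\big|\le|\beta|\,|D|,\qquad|\beta|<1,
$$
so $Z$ and $2D-Z$ both have the sign of $D$. In particular
$Z^++(2D-Z)^+=2D^+$. Apply (\ref{tanaka}) to these three positive parts. The
three indicators coincide, so the integrals cancel, and
$$
\ell^{0+}(Z)+\ell^{0+}(2D-Z)=2\ell^{0+}(D)\equiv0 .
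$$
Both terms on the left are nonnegative, so both vanish.
\end{proof}

The next lemma controls the last term of (\ref{dZ}).

\begin{lem}\label{key}
On $\{Z>0\}$ we have $q^{(1)}-q^{(2)}=-\op\,|q^{(1)}-q^{(2)}|$, and
$$
\lambda^2\,|q^{(1)}-q^{(2)}|\le\lambda|U|+Z .
$$
\end{lem}
\begin{proof}
On this set $X^{(1)}>X^{(2)}$, which gives the first claim. For the second we
may assume $q^{(1)}\ne q^{(2)}$, so that $X^{(2)}\le0\le X^{(1)}$. For every
$x\in\R$ we have
$\lambda\big|\sqrt{|x|}-\lambda\big|\le\big||x|-\lambda^2\big|\le|x-\lambda^2|$.
Taking $x=R^{(1)}$ and $x=R^{(2)}$, we get
$$
\big|\lambda U-\lambda^2(q^{(1)}-q^{(2)})\big|
\le q^{(1)}|X^{(1)}|+q^{(2)}|X^{(2)}|=Z .
$$
\end{proof}

\begin{theo}\label{bound}
If (\ref{cond}) holds, then pathwise uniqueness holds for (\ref{sde}).
\end{theo}
\begin{proof}
We write $dY\le d\widetilde Y$ if $\widetilde Y-Y$ is nondecreasing. By
(\ref{dZ}), (\ref{cond}) and Lemma \ref{key},
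$$
dZ^+\le\I_{\{Z>0\}}\left\{\sigma U\,dW+\psi\lambda|U|\,dt\right\}+\psi Z^+dt .
$$
Let $\theta:=\sigma^{-1}\psi\lambda\sgn(U)$, which is locally square integrable
in $t$, and
$$
G_t:=\exp\left(-\int_0^t\theta_s\,dW_s
-\int_0^t\Big(\tfrac12\theta_s^2+\psi(s)\Big)ds\right)>0 .
$$
Then $dG=-G(\theta\,dW+\psi\,dt)$ and
$d\langle G,Z^+\rangle=-G\,\I_{\{Z>0\}}\psi\lambda|U|\,dt$. In the product rule
for $GZ^+$ the $dt$-terms therefore cancel. Since $Z_0=0$,
$$
0\le G_tZ_t^+\le\int_0^tG_s\left(\I_{\{Z_s>0\}}\sigma U_s-\theta_sZ_s^+\right)dW_s .
$$
The right hand side is a nonnegative continuous local martingale starting from
zero, so it vanishes identically. Thus $Z\le0$, that is, $R^{(1)}\le R^{(2)}$.
Exchanging the two solutions gives $R^{(1)}=R^{(2)}$.
\end{proof}

\section{The analytic criterion via evaluation on the curve}\label{three}
This section contains no probability. As in \cite{Tr}, let $f:\R\to\R$ be
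strictly increasing and a difference of two convex functions, with locally
integrable distributional derivative $f''$. Then $f\in C^1(\R)$, and $f'$ is
locally absolutely continuous. In order to evaluate on the curve, we need $f''$
to be continuous and $f'$ to be nonzero at the relevant points. Both will
follow from the equation.

\begin{lem}\label{ode}
Let $m,n\in\R$.
\begin{itemize}
\item[(i)] Suppose $vf''+wf'=mf+n$ a.e. on an open interval, where $v,w$ are
affine functions and $v>0$. Then $f$ is smooth and $f'>0$ on that interval.
\item[(ii)] Suppose $Lf=mf+n$ a.e. on $(0,\infty)$. Then the restriction of $f$
to $[0,\infty)$ is $C^2$, and $f'>0$ on $[0,\infty)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Solving for $f''$ shows inductively that $f$ is smooth. Hence $u:=f'\ge0$
satisfies $vu''+(v'+w)u'+(w'-m)u=0$. A zero of $u$ is a minimum, so $u'$
vanishes there too. This would force $u\equiv0$, but $f$ is strictly
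increasing.

(ii) By (i), only the point $0$ is in question. Integrating the equation with
the factor $x^{\delta/2-1}e^{-bx/2}$, and using that $f'$ is continuous at $0$,
we obtain
$$
f'(x)=\frac{2}{\sigma^2}\int_0^1s^{\delta/2-1}e^{bx(1-s)/2}
\big(mf(sx)+n\big)\,ds,\qquad x\ge0 .
$$
The right hand side is $C^1$ on $[0,\infty)$. If $f'(0)=0$, then $n=-mf(0)$,
and the formula gives $f'\le C(f-f(0))$ on $[0,1]$ for some constant $C$. Then
$e^{-Cx}(f(x)-f(0))$ is nonincreasing on $[0,1]$, contradicting $f(1)>f(0)$.
\end{proof}

We can now prove the main theorem of \cite{Tr}. As there, measures are finite
on compact sets.

\begin{theo}\label{main}
Let $f$ be as above, and let $F(t,x)=f(x)-f(\lambda^2(t))$ or
$F(t,x)=f(x-\lambda^2(t))-f(0)$. Assume that, for a signed Borel measure $\mu$
and a positive Borel measure $\nu$,
\begin{equation}\label{pde}
(\partial_t+L)F(t,x)=F(t,x)\,\mu(dt)+\op\,\nu(dt)\quad\mbox{for (a.e.) }x\ge0,
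\end{equation}
in the sense of distributions. Then (\ref{cond}) holds with a continuous
$\psi$. In particular, pathwise uniqueness holds for (\ref{sde}).
\end{theo}
\begin{proof}
By the chain rule, $\partial_tF$ equals $-f'(\lambda^2(t))\,d\lambda^2(t)$ for
the first $F$, and $-f'(x-\lambda^2(t))\,d\lambda^2(t)$ for the second. So
(\ref{pde}), multiplied by $dx$, is an identity of measures on $(0,\infty)^2$.
We may integrate it in $t$ over any compact interval $J\subset(0,\infty)$ of
length $|J|>0$.

Put $z(t):=\lambda^2(t)$ for the first $F$, and $z(t):=0$ for the second. We
claim that $f'(z)>0$, that $f''(z)$ is continuous in $t$, and that on
$(0,\infty)$
\begin{equation}\label{curve}
\frac{\sigma^2}{2}f''(z)\lambda^2\,dt+f'(z)\,dA=\op\,\nu(dt).
\end{equation}
Here $f''(0)$ is a right derivative. Multiplying (\ref{curve}) by $\op/f'(z)$
makes the right hand side nonnegative. As $dA$ has no atom at $0$, this gives
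(\ref{cond}) with $\psi=\sigma^2|f''(z)|/(2f'(z))$, and Theorem \ref{bound}
applies. It remains to prove the claim.

(a) Let $F(t,x)=f(x)-f(\lambda^2(t))$. For each $J$ and a.e. $x>0$,
\begin{equation}\label{first}
|J|\,Lf(x)-\mu(J)f(x)
=\int_Jf'(\lambda^2)\,d\lambda^2-\int_Jf(\lambda^2)\,d\mu+\op\,\nu(J).
\end{equation}
The right hand side does not depend on $x$. Taking $J=[1,2]$, we get $Lf=mf+n$
a.e. for some constants $m,n$. By Lemma \ref{ode}(ii), $f$ is $C^2$ with $f'>0$
on $[0,\infty)$, and $Lf=mf+n$ holds at every point there. For general $J$, the
left hand side of (\ref{first}) is now $(m|J|-\mu(J))f(x)+n|J|$. Since $f$ is
not constant, $\mu(dt)=m\,dt$, and (\ref{first}) becomes
$$
\op\,\nu(dt)=\big(mf(\lambda^2)+n\big)\,dt-f'(\lambda^2)\,d\lambda^2
=(Lf)(\lambda^2)\,dt-f'(\lambda^2)\,d\lambda^2 .
$$
This is (\ref{curve}).

(b) Let $F(t,x)=f(x-\lambda^2(t))-f(0)$. If $\lambda^2\equiv0$ we are in case
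(a), so assume otherwise. Substitute $y=x-\lambda^2(t)$, which preserves
Lebesgue measure for each $t$, and then integrate over $J$. For a.e.
$y>-\min_J\lambda^2$ we get
$$
\frac{\sigma^2}{2}f''(y)\int_J(y+\lambda^2)\,dt
+f'(y)\Big(\int_JdA-ky|J|\Big)
=\big(f(y)-f(0)\big)\mu(J)+\op\,\nu(J).
$$
First choose $J$ with $\min_J\lambda^2>0$. By Lemma \ref{ode}(i), $f$ is smooth
near $0$ and $f'(0)>0$. Then take an arbitrary $J$ and let $y\downarrow0$
outside the exceptional null set. This gives (\ref{curve}).
\end{proof}

\begin{cor}\label{expl}
Pathwise uniqueness holds for (\ref{sde}) in each of the following cases:
\begin{itemize}
\item[(i)] $p>\frac12$ and $d\lambda^2\le\frac{\sigma^2\delta}{4}\,dt$;
\item[(ii)] $p<\frac12$ and
$d\lambda^2\ge\frac{\sigma^2}{4}(\delta-b\lambda^2)\,dt$;
\item[(iii)] $p\in(0,1)$, and $\lambda^2$ is strictly positive and locally
absolutely continuous on $\R^+$, with $(\lambda^2)'\in L^2_{loc}(\R^+)$.
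\end{itemize}
\end{cor}
\begin{proof}
Apply Theorem \ref{bound} with $\psi=k$, $\psi=0$, and $\psi=|A'|/\lambda^2$,
respectively.
\end{proof}

\begin{rem}\label{last}
(i) In \cite[Theorem 2.12]{Tr} the positive part of $\mu$ is also assumed to be
continuous. We did not use this.\\
(ii) Cases (i) and (ii) of Corollary \ref{expl} are the conditions of
\cite[Corollary 2.13]{Tr}. It is asked in \cite[section 1.3]{Tr} whether they
can be substantially improved, and case (iii) shows that they can. Moreover,
let $p\ne\frac12$, and take a curve as in case (iii) for which
$\op\,(\lambda^2)'$ is not essentially bounded above on $[0,1]$. Then
(\ref{cond}) fails for every continuous $\psi$, so no $f$ satisfies
(\ref{pde}). Hence Theorem \ref{bound} is strictly stronger than the criterion.
We do not know whether pathwise uniqueness holds for every continuous curve of
locally bounded variation.
\end{rem}

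\begin{thebibliography}{99}
\bibitem{bbo} M. Benabdallah, S. Bouhadou, Y. Ouknine: {\it On semimartingale
local time inequalities and applications in SDE's}, arXiv:1108.4003.
\bibitem{em} P. \'Etor\'e, M. Martinez: {\it Time inhomogeneous stochastic
differential equations involving the local time of the unknown process, and
associated parabolic operators}, arXiv:1608.07149.
\bibitem{hs} J. M. Harrison, L. A. Shepp: {\it On skew Brownian motion},
Ann. Probab. 9 (1981), 309--313.
\bibitem{LG1} J.-F. Le Gall: {\it Applications du temps local aux \'equations
diff\'erentielles stochastiques unidimensionnelles}, S\'eminaire de
Probabilit\'es XVII (1983), 15--31.
\bibitem{LG2} J.-F. Le Gall: {\it One-dimensional stochastic differential
equations involving the local times of the unknown process}, Lecture Notes in
Math. 1095, Springer (1984), 51--82.
\bibitem{mot} O. Menoukeu-Pamen, Y. Ouknine, L. Tangpi: {\it Pathwise
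uniqueness of non-uniformly elliptic SDEs with rough coefficients},
arXiv:1712.08237.
\bibitem{ouk} Y. Ouknine: {\it G\'en\'eralisation d'un lemme de S. Nakao et
applications}, Stochastics 23 (1988), 149--157.
\bibitem{or} Y. Ouknine, M. Rutkowski: {\it Local times of functions of
continuous semimartingales}, Stochastic Anal. Appl. 13 (1995), 211--231.
\bibitem{RY} D. Revuz, M. Yor: {\it Continuous martingales and Brownian
motion}, third edition, Springer (1999).
\bibitem{TrEx} G. Trutnau: {\it Weak existence of the squared Bessel and CIR
processes with skew reflection on a deterministic time dependent curve},
Stochastic Process. Appl. 120 (2010), 381--402; arXiv:0804.0119.
\bibitem{Tr} G. Trutnau: {\it Pathwise uniqueness of the squared Bessel and CIR
processes with skew reflection on a deterministic time dependent curve},
Stochastic Process. Appl. 121 (2011), 1845--1863; arXiv:0804.0123. Statements
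are numbered as in the arXiv version.
\bibitem{wein} S. Weinryb: {\it \'Etude d'une \'equation diff\'erentielle
stochastique avec temps local}, S\'eminaire de Probabilit\'es XVII (1983),
72--77.
\bibitem{wil} D. Wilson: {\it The local time-space integral and stochastic
differential equations}, arXiv:1812.07566.
\end{thebibliography}
\end{document}
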